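# A short proof of the characterization of ω-limit sets of analytic vector fields on open subsets of the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espín Buendía and Jiménez López characterized, up to homeomorphism, the ω-limit sets of analytic vector fields on open subsets of the sphere, and determined where analyticity must be given up. We give a short proof of both directions of their theorem. For the harder direction, we complete the prescribed limit set to a graph with even degrees, make that graph analytic by means of an equilateral triangulation, and find a spiralling orbit by Sard's theorem.

## 1. The theorem

Write $S$ for the 2-sphere. *Analytic* means real analytic. *Arcs*, *circles* and closed *discs* are topological unless called round. A point $x\in X$ is a *star point of order $n$* if some neighbourhood of $x$ in $X$ consists of $n$ arcs that have $x$ as an endpoint and are otherwise disjoint. Isolated points have order $0$.

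The following notions are from [EJ]. A *shrub* is a simply connected Peano continuum $A$ with $\emptyset\ne A\subsetneq S$. Its *leaves* are the maximal discs contained in it.

* The *buds* of $A$ are the points of $\partial A$ that are not star points of order 2 of $\partial A$. The shrub is *realizable* if its set of buds is totally disconnected.
* A bud is *odd* if it is not a star point of $\partial A$, or if it has odd order and lies in no leaf.
* A compact set $K\subset A$ *has $n$ prickles* if it has a neighbourhood in $A$ of the form
$$K\cup I_1\cup\dots\cup I_n, \tag{1}$$
where the $I_j$ are arcs, disjoint outside $K$, and each meets $K$ in exactly one point, an endpoint. An *odd cactus* is a connected finite union of leaves that has an odd number of prickles.

In [EJ] the buds are introduced by listing the other kinds of points, and are then used as the closed set of vertices of $\partial A$. We have taken the latter description as the definition. Odd cactuses are also required there to be shrubs and to be maximal connected unions of leaves. This is automatic, by Lemma 1(c).

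**Theorem A.** *Let $O\subset S$ be a connected open set such that $T=S\setminus O$ is totally disconnected. Let $f$ be a $C^\infty$ vector field on $S$ that is analytic on $O$. Then every ω-limit set of $f$ is the boundary of a shrub all of whose odd buds lie in $T$ and all of whose odd cactuses meet $T$.*

**Theorem B.** *Let $A$ be a shrub, and let $T\subset A$ contain all odd buds and a point of each odd cactus. Then there are a homeomorphism $h$ of $S$ and a $C^\infty$ vector field on $S$, analytic on $h(S\setminus T)$, that has $\partial h(A)$ as an ω-limit set.*

In Theorem B, the set $T$ need not be closed or totally disconnected.

**Corollary C.** *Up to homeomorphisms of $S$, the ω-limit sets of the vector fields in Theorem A are exactly the boundaries of realizable shrubs.*

An analytic field given only on $O$ is covered as well. It extends smoothly to $S$ after multiplication by a positive analytic function (Lemma 5).

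### Previous work

Vinograd [V] showed that the ω-limit sets of flows on the sphere are the boundaries of simply connected regions. Jiménez López and Llibre [JL] treated analytic flows on the plane, the sphere and the projective plane. Their treatment of general open subsets had a gap, found in [EJ0]. The three results above were then proved by Espín Buendía and Jiménez López [EJ], whose proof is the only one I know.

### What is new

The contribution of this paper is the proof.

Most of [EJ] is devoted to Theorem B. An explicit model of the shrub is built from segments and hypocycloids. This requires skeletons, infinite compositions of homeomorphisms, an extension theorem for homeomorphisms of Peano continua, and a system of orientations for "rigid", "flexible" and "bland" pieces. It handles a special class of shrubs. The general case is reduced to that class by an infinite surgery and a collapsing argument.

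We use none of this. All shrubs are treated at once, in three steps.

1. A parity argument adds edges inside the leaves so that all degrees become even (Proposition 3).
2. Every even graph in an open subset of $S$ is, after a small homeomorphism, an analytic zero set (Proposition 4). The idea is to adapt the analytic structure to the graph.
3. Sard's theorem gives an orbit that spirals to the boundary (Proposition 6). The vector field is essentially that of [EJ, §5], which refines [JL], but its singular orbits no longer need to be studied.

As a by-product, $h$ can be taken arbitrarily close to the identity. For finite even graphs in the whole sphere, Bishop, Eremenko and Lazebnik [BEL] proved a stronger, rational version of step 2. We need infinite graphs and do not use their result.

For Theorem A, [EJ] imports from [JL] a structure theorem that describes the flow near the limit set by stars and semi-flow boxes. We prove what is needed directly, by counting points on small circles and by one barrier argument. The factorization (L2) below is also used in [JL] and [BE], and the final handshake count is that of [EJ].

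No result of [EJ] or [JL] is assumed.

## 2. Preliminaries

Besides the Jordan–Schoenflies theorem and Sard's theorem, we use the following classical facts.

**Plane continua.**

* **(P1)** A Peano continuum in $S$ is simply connected if and only if its complement is connected [KRRZ, Prop. 4.1].
* **(P2)** (Torhorst [K, §61.II, Thm. 4].) Let $V$ be a complementary component of a Peano continuum $C\subset S$. Then $\partial V$ and $\overline V$ are Peano continua. If $C$ has more than one point and no cut point, then $\partial V$ is a circle.
* **(P3)** A continuum that is not locally connected fails to be so at all points of some nondegenerate subcontinuum [Wy, Ch. I, §12].

**Poincaré–Bendixson theory** [ABZ, Ch. 2]. A *transversal* is a smooth open arc transverse to the field.

* **(PB)** Let $\gamma$ be an orbit on $S$ that is neither stationary nor periodic, with ω-limit set $\Omega$. Then $\Omega$ is a continuum disjoint from $\gamma$. A transversal $\sigma$ contains at most one point of $\Omega$, and $\gamma$ meets $\sigma$ in monotone order. If $s<t$ are consecutive meeting times, then $\gamma[s,t]$ and the subarc of $\sigma$ joining its ends form a circle that separates $\gamma(-\infty,s)$ from $\gamma(t,\infty)$.

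**Analytic germs at $0\in\mathbb R^2$.**

* **(L1)** If a nonzero analytic germ vanishes at $0$, then $0$ is a star point of even order of its zero set. Each branch meets each small round circle about $0$ exactly once. (This follows from Puiseux parametrization; see [Mi, §3] and [Su].)
* **(L2)** A nonzero germ of an analytic vector field can be written $gY$, where the function $g$ and the field $Y$ are analytic and $Y$ has no zeros except possibly $0$. (Divide the two components by their greatest common divisor.)

**Surfaces.** Here $U\subset S$ is open, and triangulations are locally finite.

* **(T)** Let $X$ be closed in $U$, and let all its points be star points of order at least 2. Then $X$ is a subcomplex of some triangulation of $U$.

  This is the tameness of graphs in surfaces; see [Mo, §§8, 10]. Stars are locally standard by Schoenflies, so cutting along $X$ gives a bordered surface. One triangulates it, adds vertices so that the two sides of each cut match, reglues, and subdivides.
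* **(S)** Let $M$ be an analytic surface, $\varphi:M\to U$ a homeomorphism, and $\delta:M\to(0,\infty)$ continuous. Then some analytic diffeomorphism $h:M\to U$ satisfies $d(h(x),\varphi(x))<\delta(x)$ for all $x$. (For smooth $h$, see [Mu, Thm. 6.3] and [Wd, Cor. 1.18]. The Grauert–Morrey–Whitney approximation theorem makes it analytic [H, Ch. 2, §§1, 5].)
* **(C)** (Cartan's Theorem B [C, G].) Let $(U_i)$ be an open cover of an analytic manifold. Let $c_{ij}$ be analytic functions on $U_i\cap U_j$ with $c_{ij}+c_{jk}=c_{ik}$. Then $c_{ij}=b_j-b_i$ for some analytic functions $b_i$ on $U_i$.
* **(W)** (Whitney [Wh, Lemma 6].) Let $U\neq S$, regarded as a plane set. Let $(K_j)$ be a locally finite sequence of compact subsets of $U$, let $\varepsilon_j>0$, and let $\rho_0\in C^\infty(U)$. Then some analytic $\rho$ on $U$ satisfies $\|\rho-\rho_0\|_{C^j(K_j)}<\varepsilon_j$ for all $j$.

The proof in [EJ] also uses (S) and (W). Fact (C) takes the place of the Whitney–Bruhat theorem used there.

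**Lemma 1.** *Let $A$ be a shrub.*

(a) *The leaves are the closures of the components of $\operatorname{Int}A$. Two leaves share at most one point.*

(b) *Every star point of $\partial A$, and every point outside $\partial A$, has a neighbourhood that meets only finitely many leaves.*

(c) *A connected finite union $K$ of leaves is a shrub. If it has a neighbourhood of the form (1), it is a maximal connected union of leaves.*

*Proof.* The set $R=S\setminus A$ is connected by (P1).

(a) By (P2), $\overline R$ is a Peano continuum. It has no cut point, since $R\setminus\{x\}$ is connected and dense in it for every $x$. Its complement is $\operatorname{Int}A$. By (P2) again, the closure of each component of $\operatorname{Int}A$ is a disc. Every disc in $A$ lies in one of these, so they are the leaves.

If two leaves shared two points, crosscuts joining these points in the two leaves would form a circle in $A$. The side of this circle not containing $R$ would be a connected subset of $\operatorname{Int}A$ meeting two components, which is impossible.

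(b) Outside $\partial A$ this follows from (a). Let $V$ be a small connected neighbourhood of a star point of $\partial A$. Since $V$ meets $R$, any leaf that meets $V$ has its boundary circle meeting $V$. This circle lies in $\partial A$, so it contains a branch of the star. By (a), each branch lies in at most one leaf.

(c) A component of $S\setminus K$ not containing $R$ would be a component of $\operatorname{Int}A$ whose boundary circle lies in $K$. This contradicts (a), so $K$ is a shrub by (P1). Since arcs are nowhere dense, no other leaf meets the interior in $A$ of (1). Thus $K$ is open and closed in the union of all leaves. ∎

## 3. Proof of Theorem A

Let $\Omega$ be the ω-limit set of an orbit $\gamma$. If $\Omega$ is a point, take that point as the shrub. If $\gamma$ is periodic, take a disc that it bounds. Assume neither case occurs. Then (PB) applies, and $\Omega$ meets $O$ because $T$ is totally disconnected.

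**Step 1.** *For each $u\in\Omega\cap O$ there is $N$ such that every small round circle about $u$ is a union of $N$ points and $N$ transversals. In particular, it contains at most $2N$ points of $\Omega$.*

Use stereographic coordinates centred at $u$. The germ $\langle x,f(x)\rangle$ is nonzero. Otherwise small round circles would be invariant, and $\gamma$ could not accumulate at $u$. By (L1), this germ has the same finite number of zeros on each small round circle. Cut the circle at these zeros and at one further point.

**Step 2.** *Every $u\in\Omega\cap O$ is a star point of $\Omega$.*

Write $f=gY$ as in (L2), on an open neighbourhood $D\subset O$ of $u$ that misses $\gamma(0)$. Put $\Gamma=\gamma[0,\infty)$.

Follow the $Y$-orbit in $D$ of a point of $\Gamma$, in either direction. As long as $g\ne0$ it stays in $\Gamma$, because it cannot pass $\gamma(0)$. If it reached a zero of $g$, then $\gamma(t)$ would converge to that zero as $t\to\infty$, and $\Omega$ would be a point. So $\Gamma\cap D$ is invariant under the local flow of $Y$. Hence so is $\Omega\cap D=(\overline\Gamma\setminus\Gamma)\cap D$.

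In a flow box of $Y$ about a point $v\in\Omega\cap D\setminus\{u\}$, the set $\Omega$ is therefore a union of flow lines. A small round circle about $v$ meets all flow lines passing near $v$. By Step 1, only finitely many of these lie in $\Omega$. Thus $\Omega\cap D\setminus\{u\}$ is a 1-manifold.

Let $B\subset D$ be a small round disc about $u$. The set $E=\{u\}\cup(\Omega\cap\partial B)$ is finite. No component of the 1-manifold $(\Omega\cap B)\setminus E$ is a circle, since $\Omega$ is connected. So each component is an open arc whose ends converge to points of $E$. An arc converging to $v\in E$ meets every small round circle about $v$. By Step 1 there are only finitely many such arcs, so $\Omega\cap B$ is a finite graph.

**Step 3.** *Let $R$ be the component of $S\setminus\Omega$ containing $\gamma$. Then $A=S\setminus R$ is a shrub and $\partial A=\Omega$.*

We have $\partial A=\partial R=\Omega$, since $\Omega\subset\overline\Gamma$. By Step 2 and (P3), $\Omega$ is a Peano continuum. Each point of $A$ is joined within $A$ to a nearest point of $\Omega$ by a shortest geodesic. Hence $A$ is also connected and locally connected. It is a shrub by (P1).

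**Step 4.** *Let $Z$ be the zero set of $f$ in $O$, and let $W=Z\cap A$. Then:*

(i) *every point of $W$ is a star point of $W$ of even order;*

(ii) *every point of $A\cap O$ that lies in no leaf belongs to $W$.*

Let $\sigma$ be a transversal, either a segment or a round arc. Suppose that the positive times at which $\gamma$ meets $\sigma$ form a sequence $t_1<t_2<\cdots\to\infty$. Let $C_n$ be the circle given by (PB) for $t_n,t_{n+1}$. It contains no zero of $f$. We claim:

$$\text{every path from } R \text{ to } \Omega \text{ meets } C_n \text{ for all large } n. \tag{2}$$

The points $\gamma(t_n)$ converge monotonically to a point of $\Omega$. Hence $C_n$ eventually misses any given compact subset of $R$. On the other hand, every path from $\gamma(0)$ to $\Omega$ meets $C_n$, by (PB). Preceding the given path by a path in $R$ from $\gamma(0)$ proves (2).

(i) A transversal of this kind exists. Take a small round circle about a point of $\Omega\cap O$, leaving some point of $\Omega$ outside. The orbit meets it at arbitrarily large times and visits each point at most once. So it meets one of the transversals of Step 1 at arbitrarily large times. These times have no finite accumulation point, because $\gamma$ is analytic while it is in $O$.

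By (2), no path in $Z$ joins $R$ to $A$. By (L1), each point of $W$ has a neighbourhood in $Z$ that is a star of even order. This star misses $R$, so it lies in $W$.

(ii) Points of $\operatorname{Int}A$ lie in leaves. So let $q\in\Omega$ with $f(q)\ne0$, and take for $\sigma$ a short transversal segment through $q$. The points $\gamma(t_n)$ converge to $q$ from one side. The other half $\sigma'$ of $\sigma$, including $q$, misses every $C_n$. By (2), it misses $R$. It meets $\Omega$ only at $q$, so $\sigma'\setminus\{q\}$ lies in a component of $\operatorname{Int}A$. Thus $q$ lies in a leaf.

**Step 5.** *$O$ contains no odd bud and no odd cactus.*

Suppose it does. By Step 2, an odd bud $u\in O$ is a star point of odd order lying in no leaf. By Lemma 1, $A$ coincides with $\partial A$ near $u$. So in either case there is a compact set $K\subset A\cap O$ with an odd number $n$ of prickles: either $\{u\}$ or the cactus.

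Shorten the arcs in (1) so that the resulting set $P$ lies in $O$ and in the interior, relative to $A$, of the original neighbourhood. The sets $I_j\setminus K$ then meet no leaf, so $I_j\subset W$ by (ii) and continuity.

Removing the $n$ free endpoints from $P$ leaves an open subset of $A$. By (i), the compact set $W\cap P$ is therefore a finite graph whose vertices of odd degree are exactly these $n$ endpoints. But a finite graph has an even number of vertices of odd degree. This contradiction proves Theorem A. ∎

## 4. Proof of Theorem B

If $A$ is a point, use the zero field. Assume from now on that it is not.

Let $T_0\subset T$ consist of the odd buds and one chosen point of each odd cactus. A point that is not an odd bud has a neighbourhood containing no odd bud. By Lemma 1(b),(c), it also has a neighbourhood meeting only finitely many odd cactuses. Consequently:

$$T_0 \text{ is closed, and its points other than odd buds are isolated in it.} \tag{3}$$

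Put $U=S\setminus T_0$ and $X=\partial A\cap U$. Every point of $X$ is a star point. None has order 0, since $\partial A$ is a nondegenerate continuum. None has order 1, since such a point would lie in no leaf and would be an odd bud. By (T), we may triangulate $U$ with $X$ as a subcomplex.

To *split* a triangle is to add an interior vertex and join it to the three corners. An *even graph* in $U$ is a union of edges of a triangulation of $U$ in which every vertex has even degree.

### 4.1. Completing the boundary to an even graph

We need a standard fact from graph theory.

**Lemma 2.** *Let $\Lambda$ be a connected, locally finite graph and let $Q$ be a set of its vertices. If $\Lambda$ is finite, assume that $|Q|$ is even. Then some set of edges has odd degree exactly at the vertices of $Q$.*

*Proof.* If $\Lambda$ is finite, join each vertex of $Q$ to a fixed vertex by a path, and add the paths modulo 2.

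Let $\Lambda$ be infinite and let $V$ be a finite set of vertices. Join each vertex of $Q\cap V$ to a vertex outside $V$, and add the paths modulo 2. The result has the required parity on $V$. The condition at each vertex involves finitely many edges, so compactness of $\{0,1\}^{E(\Lambda)}$ gives a set satisfying all the conditions. ∎

**Proposition 3.** *There is an even graph $G$ in $U$ with $X\subset G\subset A$.*

*Proof.* Call a triangle *black* if it lies in $A$. The interior of each triangle misses $\partial A$, so $A\cap U$ is the union of $X$ and the black triangles. Split every black triangle, and let $\Lambda$ be the locally finite graph formed by the new edges.

Let $Q$ be the set of vertices of odd degree in $X$. These are not odd buds, so they lie in leaves, and hence in the closure of $\operatorname{Int}A$. They are therefore corners of black triangles, and so vertices of $\Lambda$.

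We claim that each finite component of $\Lambda$ contains an even number of points of $Q$. Let $K\subset U$ be the union of the corresponding black triangles. It is compact and connected, and it meets no other black triangle. So $K$ has a neighbourhood (1) in $A$, in which the $I_j$ are short initial segments of the edges of $X$ that leave $K$. Summing over the vertices in $K$ gives
$$|Q\cap K|\equiv\sum_{v\in K}\deg_X v=n+2\,\#\{\text{edges of }X\text{ in }K\}\equiv n\pmod 2 .$$

Since arcs are nowhere dense, (1) shows that $K\cap\operatorname{Int}A$ is open. It is also closed in $\operatorname{Int}A$, so it is a union of components of $\operatorname{Int}A$. There are finitely many of these, as each contains the interior of a triangle of $K$, and their union is dense in $K$. Thus $K$ is a connected finite union of leaves. It misses $T_0$, so it is not an odd cactus. Hence $n$ is even, which proves the claim.

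Apply Lemma 2 to each component of $\Lambda$. We obtain a set $J$ of new edges that has odd degree exactly on $Q$. Take $G=X\cup J$. ∎

### 4.2. Even graphs are analytic

**Proposition 4.** *Let $G$ be an even graph in an open set $U\subset S$, and let $\varepsilon>0$. There are a homeomorphism $h$ of $S$ and an analytic function $F_0:U\to[0,\infty)$ with zero set $h(G)$. The map $h$ is the identity outside $U$ and moves each point by less than $\varepsilon$.*

*Proof.* At a vertex $v$ of $G$ of degree $2n$, the edges of $G$ divide the triangles around $v$ into $2n$ sectors. We first arrange that these sectors contain equally many triangles.

Split all triangles, and then split all triangles again. Now each sector at $v$ contains a triangle whose other two corners are not on $G$. Splitting that triangle adds one triangle to this sector, changes no other sector at any vertex of $G$, and leaves a triangle of the same kind. So finitely many splittings equalize the sectors at $v$. Do this at every vertex of $G$. Each original triangle is subdivided finitely often, so the triangulation remains locally finite.

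Now declare every triangle to be equilateral with side 1. In the classical way (see, for example, [BR]), this makes the topological space $U$ into an analytic surface $M$. Away from the vertices, the charts are local isometries to $\mathbb C$. At a vertex with $m$ triangles, the chart is $z=r^{6/m}e^{6i\phi/m}$, where $(r,\phi)$ are polar coordinates on the cone.

The edges of $G$ make equal angles at each vertex. So, after rotating the chart,
$$G=\{\operatorname{Im}z^n=0\}$$
near a vertex of degree $2n$. The same holds with $n=1$ near an interior point of an edge.

Cover $M$ by such charts $U_i$, with $g_i=\operatorname{Im}z^n$, and by the set $M\setminus G$, with $g_i=1$. Choose the cover so that each vertex of $G$ lies in only one member. On an overlap, $g_i$ and $g_j$ have the same zeros, and their differentials do not vanish there. So $g_i/g_j$ extends to an analytic function without zeros. By (C),
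$$\log\big((g_i/g_j)^2\big)=b_j-b_i$$
with $b_i$ analytic on $U_i$. The functions $e^{b_i}g_i^2$ agree on overlaps. They define an analytic function $\Phi\ge0$ on $M$ with zero set $G$.

Apply (S) to the identity map $M\to U$. It gives an analytic diffeomorphism $h:M\to U$ with
$$d(h(x),x)<\min\{\varepsilon,\ d(x,S\setminus U)\},$$
where $d(x,\emptyset)=\infty$. Extended by the identity, $h$ is a continuous bijection of $S$, hence a homeomorphism. Take $F_0=\Phi\circ h^{-1}$. ∎

The following consequence of (W) is well known.

**Lemma 5.** *Let $F_0:U\to\mathbb R^k$ be analytic. There is an analytic $\rho>0$ on $U$ such that $\rho F_0$, extended by zero, is $C^\infty$ on $S$.*

*Proof.* We may assume $U\ne S$. Let $(\chi_j)$ be a locally finite smooth partition of unity on $U$, with compact supports $K_j$. Choose $a_j>0$ with $\|a_j\chi_jF_0\|_{C^j(S)}<2^{-j}$, and put $\rho_0=\sum a_j\chi_j>0$. By (W), there is an analytic $\rho>0$ with $\|\chi_j(\rho-\rho_0)F_0\|_{C^j(S)}<2^{-j}$ for all $j$. Then
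$$\rho F_0=\sum_j\big(a_j\chi_jF_0+\chi_j(\rho-\rho_0)F_0\big).$$
This series converges in every $C^r(S)$, and its terms vanish outside $U$. ∎

### 4.3. An orbit that spirals to the boundary

**Proposition 6.** *Let $R\subset S$ be a nonempty connected open set with nonempty connected complement. Let $F:S\to[0,\infty)$ be $C^\infty$, positive on $R$ and zero on $\partial R$. Then $\partial R$ is an ω-limit set of a $C^\infty$ vector field that is analytic wherever $F$ is.*

*Proof.* Take a shortest geodesic from a point of $R$ to $\partial R$. By a Möbius transformation, identify $S$ with $\mathbb C\cup\{\infty\}$ so that this arc becomes $[0,\infty]$. Thus $[0,\infty)\subset R$ and $\infty\in\partial R$. Write $z=x+iy=re^{i\theta}$, and put
$$w=\frac1{1+r^2},\qquad H=(1-w)F,\qquad \alpha=w\,dH+F\,w^2(x\,dy-y\,dx).$$
The function $w$ and the form $w^2(x\,dy-y\,dx)$ are analytic on all of $S$; the form merely changes sign under $z\mapsto1/z$.

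Let $f$ be the vector field dual to $\alpha$ with respect to the spherical area form. It is $C^\infty$, and it is analytic wherever $F$ is. It has the same zeros as $\alpha$, and $\alpha(f)=0$. It vanishes on $\partial R\cup\{0\}$, where $H$ attains its minimum $0$. On the invariant set $R^*=R\setminus\{0\}$ we have
$$\alpha=wH\,d\psi,\qquad\text{where }\ \psi=\theta+\log H:R^*\to\mathbb R/2\pi\mathbb Z .$$

By Sard's theorem, $\psi$ has a regular value $c$. The level set $L=\psi^{-1}(c)$ is a 1-manifold, closed in $R^*$, and its components are orbits of $f$.

Since $F(0)>0$, we have $\partial H/\partial r>0$ for small $r>0$. So for small $\delta$, the pair $(H,\theta)$ identifies a punctured neighbourhood $N$ of $0$ with $(0,\delta)\times\mathbb R/2\pi\mathbb Z$. Hence $L\cap N$ is the single spiral $\theta=c-\log H$.

The component $\gamma$ of $L$ containing this spiral is a properly embedded line in $R^*$. One of its ends is the spiral. The other eventually leaves $N$ and every compact subset of $R^*$, so it approaches $\partial R$. Replacing $f$ by $-f$ if necessary, we get $\omega(\gamma)\subset\partial R$.

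It remains to prove the reverse inclusion. As $t\to\infty$ we have $H(\gamma(t))\to0$. So the continuous argument $\theta(t)=c-\log H(\gamma(t))$ tends to $+\infty$. For large $n$, let $t_n$ be the first positive time with $\theta(t_n)=2\pi n$. Then $t_n\to\infty$. The points $\gamma(t_n)$ lie on the positive axis and approach $\partial R$, so they tend to $\infty$. In particular, $\infty\in\omega(\gamma)$.

Close $\gamma[t_n,t_{n+1}]$ by a segment of the positive axis. This gives a loop $C_n$ in $R^*$ with winding number 1 about $0$. The loops $C_n$ eventually miss any compact subset of $R$. Since $R$ is path connected, they eventually have winding number 1 about any given point of $R$. They have winding number 0 about every finite point of $S\setminus R$, because that set is connected and contains $\infty$.

Therefore every small round disc about a finite point $q\in\partial R$ meets $C_n$ for all large $n$. The closing segments tend to $\infty$, so the disc meets $\gamma[t_n,t_{n+1}]$ for all large $n$. Hence $q\in\omega(\gamma)$. ∎

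### 4.4. Conclusion

*Proof of Theorem B.* Take $G$ from Proposition 3, then $h$ and $F_0$ from Proposition 4, and then $F=\rho F_0$ from Lemma 5. The function $F\ge0$ is $C^\infty$ on $S$. It is analytic on $U=h(U)\supset h(S\setminus T)$, and its zero set is $h(G\cup T_0)$. Since
$$\partial A\subset G\cup T_0\subset A,$$
$F$ is positive on $R=S\setminus h(A)$ and vanishes on $\partial R=\partial h(A)$. Apply Proposition 6. ∎

*Proof of Corollary C.* A bud that is not odd is a star point of $\partial A$, so it is isolated among the buds. Hence a shrub is realizable exactly when its odd buds form a totally disconnected set. The shrubs of Theorem A are therefore realizable.

Conversely, let $A$ be realizable. By (3), $T_0$ is closed and totally disconnected, so its complement is open and connected. Apply Theorem B with $T=T_0$. ∎
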